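# Crossing vectors: the Felsner–Krawczyk–Micek conjecture holds up to a factor of three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k,w)$ be the maximum size of an antichain in $\mathbb Z^w$ containing no two $k$-crossing vectors. Felsner, Krawczyk and Micek conjectured that $f(k,w)=k^{w-1}$. The previously known upper bounds exceed this value by an unbounded factor. We prove that $f(k,w)\le 3k^w/(k+2)<3k^{w-1}$ for all $k$ and $w$. We also prove that $f(k,w)\le \frac w3k^{w-1}$ for $w\ge3$, and that the conjectured bound holds exactly for families satisfying an acyclicity condition.

## 1. Introduction

Order $\mathbb Z^w$ coordinatewise. Two vectors $A,B\in\mathbb Z^w$ are *$k$-crossing* if $A_p-B_p\ge k$ and $B_q-A_q\ge k$ for some coordinates $p,q$. A family is *$k$-crossing-free* if it contains no such pair. Let $f(k,w)$ be the maximum size of a $k$-crossing-free antichain in $\mathbb Z^w$. The family

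$$\{A\in\mathbb Z^w:\ 0\le A_1,\dots,A_{w-1}\le k-1,\quad A_1+\dots+A_w=0\}\tag{1}$$

shows that $f(k,w)\ge k^{w-1}$. Felsner, Krawczyk and Micek conjectured that equality always holds; see [2].

### Previous results

Lasoń, Micek, Streib, Trotter and Walczak [2] proved the conjecture for $w\le3$. For $w\ge4$ they proved

$$f(k,w)\le\min\Big\{k^w-k^2(k-1)^{w-2},\ \Big\lceil\frac w3\Big\rceil k^{w-1}\Big\}.\tag{2}$$

They also obtained the bound $k^{w-1}$ for families with constant coordinate sum, and for families in which one coordinate distinguishes all members.

To my knowledge, (2) is the best bound known before this paper. Its ratio to $k^{w-1}$ is unbounded as $k$ and $w$ grow. For fixed $k$ and $w\to\infty$, it is asymptotic to the trivial bound $k^w$.

### New results

The main theorem determines $f(k,w)$ up to an absolute constant factor.

**Theorem 1.** *For all $k,w\ge1$,*
$$f(k,w)\le\frac{3k^w}{k+2}<3k^{w-1}.$$

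A separate short argument gives a better constant in small dimensions.

**Theorem 2.** *For $k\ge1$ and $w\ge2$ we have $(w-1)f(k,w)\le wk\,f(k,w-1)$. Consequently, $f(k,w)\le\frac w3k^{w-1}$ for $w\ge3$.*

Thus, for $w\ge 3$,

$$1\le\frac{f(k,w)}{k^{w-1}}\le\min\Big\{\frac w3,\ \frac{3k}{k+2}\Big\}.\tag{3}$$

This strictly improves (2) for all $k\ge2$ and $w\ge4$, except when $w=6$ and $k\ge4$, where both bounds give $2k^5$. To check this, note that the first term in (2), divided by $k^{w-1}$, equals $\sum_{t=0}^{w-3}(1-1/k)^t$. This exceeds $4/3$ for $w=4$, and exceeds $3-3/k\ge 3k/(k+2)-(3k-6)/(k(k+2))$ for $w\geq 5$; more precisely, for $w\ge5$ it is at least $3-3/k+1/k^2>3-6/(k+2)=3k/(k+2)$.

The problem arose from a question about posets. By [2, Proposition 4], if a finite poset has width at most $w$ and contains no two mutually incomparable chains of size $k+1$, then its lattice of maximum antichains has width at most $f(k,w)$. Theorem 1 therefore bounds that width by $3k^w/(k+2)$.

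For the last result, define the *excess digraph* of a family by drawing an arc from $A$ to $B$ whenever $A_p-B_p\ge k$ for some $p$. A family is $k$-crossing-free precisely when this digraph has no directed cycle of length two. Excluding longer cycles as well gives the conjectured bound exactly.

**Theorem 3.** *For all $k,w\ge1$, a finite antichain in $\mathbb Z^w$ whose excess digraph is acyclic has at most $k^{w-1}$ members.*

The family (1) shows that this is sharp. Acyclicity is a real restriction: for $k=2$, the vectors $(0,2,1)$, $(2,1,0)$, $(1,0,2)$ form a crossing-free antichain whose excess digraph is a directed triangle. The exact conjecture for general families with $w\ge4$ is not settled here.

### Outline and notation

The bound $k^w$ in [2] comes from counting residue classes modulo $k$. To prove Theorem 1, we attach to each member of the antichain an axis-parallel segment of $k-1$ further points, directed either upward or downward. We choose the segments so that two of the same kind can meet modulo $k$ only by meeting in $\mathbb Z^w$. We then charge these intersections injectively to residue classes. The factor three accounts for upward segments, downward segments, and intersections.

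Write $[w]=\{1,\dots,w\}$, let $e_p$ be the $p$th unit vector, and let $\mathbf 1=(1,\dots,1)$. We write $X<Y$ if $X\le Y$ and $X\ne Y$. Coordinatewise minimum and maximum are denoted by $\wedge$ and $\vee$. A *class* is a coset of $k\mathbb Z^w$, and $X\equiv Y$ means that $X$ and $Y$ lie in the same class. All three theorems are trivial for $k=1$, so we assume $k\ge2$.

## 2. A monotone path for each class

Throughout Sections 2–4, fix a $k$-crossing-free antichain $\mathcal A\subset\mathbb Z^w$. Two incomparable vectors in the same class are $k$-crossing. Hence the members of $\mathcal A$ lie in distinct classes, and in particular $\mathcal A$ is finite.

### 2.1. A tournament

An *event* is a pair $(p,a)\in[w]\times\mathbb Z$. We call $p$ its *letter*. In a tournament on the events, we read $\alpha\to\beta$ as "$\alpha$ beats $\beta$". No event beats itself.

**Lemma 4.** *There is a tournament on the events with the following properties.*

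- **(T1)** *$(p,a)\to(p,b)$ if and only if $a<b$.*
- **(T2)** *If $(p,a)\to(q,b)$, $a'\le a$ and $b'\ge b$, then $(p,a')\to(q,b')$.*
- **(T3)** *For every event $\alpha$ and letter $q$, we have $(q,b)\to\alpha$ for all sufficiently small $b$, and $\alpha\to(q,b)$ for all sufficiently large $b$.*
- **(T4)** *$\mathcal A$ is contained in*
$$L=\{X\in\mathbb Z^w:\ (p,X_p)\to(q,X_q+k)\text{ for all }p,q\in[w]\}.$$

*Proof.* Choose $N$ larger than the absolute value of every coordinate occurring in $\mathcal A$, and put
$$\mathcal B=\mathcal A\cup\{t\mathbf 1:t\in\mathbb Z,\ |t|\ge N\}.$$
Each added vector is comparable with every member of $\mathcal B$, so $\mathcal B$ is $k$-crossing-free.

Orient pairs of events with the same letter by (T1). For $p<q$, put $(p,a)\to(q,b)$ if some $B\in\mathcal B$ satisfies $B_p\ge a$ and $B_q+k\le b$. Otherwise put $(q,b)\to(p,a)$. Property (T2) is immediate.

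For fixed $a$, the set $\{B\in\mathcal B:B_p\ge a\}$ is nonempty and bounded below. For fixed $b$, the set $\{B\in\mathcal B:B_q+k\le b\}$ is nonempty and bounded above. This gives (T3).

Finally, let $A\in\mathcal A$ and $p<q$. The vector $A$ itself witnesses $(p,A_p)\to(q,A_q+k)$. A witness for $(p,A_p+k)\to(q,A_q)$ would be $k$-crossing with $A$, so $(q,A_q)\to(p,A_p+k)$. This gives (T4). ∎

From now on we use only (T1)–(T4). By (T2), the set $L$ is closed under $\wedge$ and $\vee$. For example, let $Y=A\wedge B$ with $A,B\in L$, fix $p,q$, and suppose that $Y_q=A_q$. Since $Y_p\le A_p$, the relation $(p,A_p)\to(q,A_q+k)$ implies $(p,Y_p)\to(q,Y_q+k)$.

### 2.2. Ordering events by score

The tournament need not be transitive. We use the classical ranking of a tournament by scores, separately for each class.

For a class $r$, let $\mathcal E_r=\{(p,X_p):p\in[w],\ X\in r\}$. Each $X\in r$ divides $\mathcal E_r$ into its *past* and *future*:
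$$P(X)=\{(p,a)\in\mathcal E_r:a\le X_p\},\qquad F(X)=\{(p,a)\in\mathcal E_r:a\ge X_p+k\}.$$
For any $X\in\mathbb Z^w$ and any event $\alpha$, define the *score*

$$s_X(\alpha)=|\{\beta\in F(X):\beta\to\alpha\}|-|\{\beta\in P(X):\beta\not\to\alpha\}|.\tag{4}$$

Both sets are finite by (T3). Put $h_q(\alpha)=\max\{b:(q,b)\to\alpha\}$. Counting one letter at a time gives
$$s_X(\alpha)=\sum_{q=1}^w\Big\lfloor\frac{h_q(\alpha)-X_q}{k}\Big\rfloor .$$
This formula has three consequences.

- **(S1)** If $Y\le X$, then $s_Y(\alpha)\ge s_X(\alpha)$.
- **(S2)** Replacing $X$ by $X+ke_q$ decreases every score by one.
- **(S3)** $s_X(p,a+k)>s_X(p,a)$. Indeed, each $h_q(p,a)$ is nondecreasing in $a$, and $h_p(p,a)=a-1$.

Choose $X\in r$, and order $\mathcal E_r$ by increasing score $s_X$, breaking ties by increasing letter. By (S2), this order does not depend on the choice of $X$. By (S3), it is a linear order isomorphic to $\mathbb Z$. The events of each letter appear in their natural order and are unbounded in both directions. The words *precedes*, *first* and *last* refer to this order.

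Call $X\in r$ a *cut* if every event of $P(X)$ precedes every event of $F(X)$. Every nonempty proper initial segment of $\mathcal E_r$ is the past of a unique cut. Thus the cuts in $r$ form a doubly infinite increasing sequence, in which each step adds $k$ to one coordinate.

For a cut $X$, let $i(X)$ be the letter of the last event of $P(X)$, and let $j(X)$ be the letter of the first event of $F(X)$. The cuts immediately before and after $X$ in its class are
$$X-ke_{i(X)}\qquad\text{and}\qquad X+ke_{j(X)}.$$
Join consecutive cuts in $r$ by straight edges to obtain a polygonal path $\Pi_r\subset\mathbb R^w$. Any two points of this path are comparable. Hence

$$\Pi_r\text{ contains at most one member of }\mathcal A.\tag{5}$$

If $X\in L$, then every event of $P(X)$ beats every event of $F(X)$. In this case (4) gives $s_X(\alpha)\le-1$ for $\alpha\in P(X)$, while

$$s_X(\alpha)=|\{\beta\in F(X):\beta\to\alpha\}|\ge0\qquad\text{for }\alpha\in F(X).\tag{6}$$

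Therefore **every member of $L$ is a cut**.

### 2.3. Reflection

The construction has a symmetry exchanging up and down. Replace each event $\alpha=(p,a)$ by $\bar\alpha=(p,k-a)$, reverse every arc, and reverse the order of the letters used to break ties.

The new tournament satisfies (T1)–(T4) for $-\mathcal A$, with $-L$ in place of $L$. The past and future of $X$ become the future and past of $-X$. By (4), the new scores satisfy
$$s'_{-X}(\bar\alpha)=-1-s_X(\alpha)\qquad(X\in r,\ \alpha\in\mathcal E_r).$$
So the orders on events are reversed, the paths are negated, and the roles of $i$ and $j$ are exchanged. The arguments below work for any fixed tie-breaking order of the letters. Each therefore has a reflected version concerning the same paths $\Pi_r$.

## 3. Three lemmas

The first lemma says that a segment leaving $A\in L$ in direction $j(A)$ consists of cuts, although its points lie in different classes.

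**Lemma 5.** *Let $A\in L$, $p=j(A)$ and $X=A+me_p$, where $m\in\{0,\dots,k-1\}$.*

*(a) $X$ is a cut.*

*(b) If $B\in L$ and $X\wedge B\equiv B$, then $X\wedge B$ is a cut.*

*Proof.* We prove both parts together. In (a), put $Z=X$ and $R=F(X)$. In (b), put $Z=X\wedge B$ and $R=F(Z)\cap P(B)$. In both cases the following hold.

1. Every event of $P(Z)$ both beats and precedes every event of $F(Z)\setminus R$.
2. $R\subseteq F(X)$.

These statements are trivial in (a). In (b), the first holds because $P(Z)\subseteq P(B)$, $F(Z)\setminus R=F(B)$ and $B\in L$. For the second, a letter $t$ occurs in $R$ only if $Z_t<B_t$, and then $Z_t=X_t$.

It remains to show that every event of $P(Z)$ precedes every event of $R$. Put
$$Y=Z-ke_p,\qquad \nu=(p,Z_p),\qquad \delta=(p,A_p+k).$$
Then $Y\le A$, $P(Z)=P(Y)\cup\{\nu\}$ and $F(Y)=F(Z)\cup\{\nu\}$. Also, $\delta$ is the first event of $F(A)$. We claim that

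$$s_Y(\alpha)\le0\quad\text{for all }\alpha\in P(Y),\qquad\text{and}\qquad s_Y(\nu)\le s_A(\delta).\tag{7}$$

An event $\alpha\in P(Y)$ has the form $(l,a)$ with $a\le A_l$. By statement 2, each event of $R$ has the form $(t,b)$ with $b\ge A_t+k$. Since $A\in L$, the event $\alpha$ beats all of $R$. By statement 1, it then beats all of $F(Z)$. So in the expression (4) for $s_Y(\alpha)$, only $\nu$ can contribute to the first term, while $\alpha$ itself contributes to the second. Hence $s_Y(\alpha)\le0$.

Next, an event of $F(Y)$ that beats $\nu$ lies in $R$ by statement 1, and its letter differs from $p$ by (T1). It therefore lies in $F(A)$ by statement 2, and it beats $\delta$ by (T2). Now (4) and (6) give $s_Y(\nu)\le s_A(\delta)$. This proves (7).

Let $\beta\in R$ have letter $t$.

If $t=p$, then $\nu$ precedes $\beta$. Moreover, $\beta$ is beaten by $\nu$ and by every event of $P(Y)$, so $s_Y(\beta)\ge1$.

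If $t\ne p$, then $\beta\in F(A)$, and so
$$(s_A(\delta),p)<(s_A(\beta),t)\quad\text{lexicographically}.$$
By (S1), $s_Y(\beta)\ge s_A(\beta)$. Together with (7), this shows that $\nu$ precedes $\beta$ in the order for the class of $Z$. One of $\delta,\beta$ beats the other, so by (6) the larger of their scores $s_A$ is at least one. Thus $s_Y(\beta)\ge s_A(\beta)\ge1$.

In both cases $\nu$ precedes $\beta$ and $s_Y(\beta)\ge1$. By (7), all events of $P(Y)$ also precede $\beta$. Hence $Z$ is a cut. ∎

For $A\in L$, define
$$A^*=A+ke_{j(A)}-ke_{i(A)}.$$

**Lemma 6.** *Let $A,B\in L$, and let $X=A+me_{j(A)}$ and $X'=B+m'e_{j(B)}$, where $m,m'\in\{0,\dots,k-1\}$. If $X\equiv X'$, then*
$$X\ge X',\qquad\text{or}\qquad A<B,\qquad\text{or}\qquad A<B^*.$$

*Proof.* By Lemma 5(a), $X$ and $X'$ are cuts in the same class, so they are comparable. Suppose $X<X'$, and put $q=j(B)$.

If $X_q<X'_q$, then $A\le X\le X'-ke_q<B$.

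If $X_q=X'_q$, then $X\wedge B=X-m'e_q$. This vector is congruent to $B$ and strictly below $B$. It is a cut by Lemma 5(b), so it is at most $B-ke_{i(B)}$. Therefore
$$A\le X\le B-ke_{i(B)}+m'e_q<B^*.\qquad∎$$

**Lemma 7.** *Let $A,B\in L$ with $p=j(A)\ne q=j(B)$. Suppose that $A+ae_p=B+be_q$ for positive integers $a,b$. Then the vector*
$$Y=A\wedge B=A-be_q=B-ae_p$$
*belongs to $L$ and satisfies $j(Y)\in\{p,q\}$.*

*Proof.* We have $Y\in L$ because $L$ is closed under $\wedge$. Put $\delta_t=(t,Y_t+k)$ for $t\in[w]$. Exchanging the roles of $A$ and $B$ if necessary, assume that $\delta_p\to\delta_q$.

The sets $F(Y)$ and $F(A)$ differ only in their events with letter $q$. By (T2), $\delta_p$ beats all events with letter $q$ in either set. Hence $s_Y(\delta_p)=s_A(\delta_p)$ by (6).

For $t\notin\{p,q\}$, we have $\delta_t\in F(A)$, and $s_Y(\delta_t)\ge s_A(\delta_t)$ by (S1). Since $\delta_p$ is the first event of $F(A)$, it also precedes $\delta_t$ in $F(Y)$. Thus $j(Y)\ne t$. ∎

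## 4. Proof of Theorem 1

Put $n=|\mathcal A|$, and let $\mathcal R$ be the set of classes containing no member of $\mathcal A$. Then $|\mathcal R|=k^w-n$.

Call $A\in\mathcal A$ *upward* if no member of $\mathcal A$ is strictly below $A^*$, and *downward* otherwise. If $A$ is downward, then no member of $\mathcal A$ is strictly above $A^*$, because $\mathcal A$ is an antichain. This is the reflection of the property defining upward members. So the arguments below for upward members apply, after reflection, to downward members.

Define the *segment* of $A$ by
$$S(A)=\begin{cases}\{A+me_{j(A)}:m=1,\dots,k-1\}&\text{if $A$ is upward},\\[2pt] \{A-me_{i(A)}:m=1,\dots,k-1\}&\text{if $A$ is downward}.\end{cases}$$
Each segment meets exactly $k-1$ classes.

**Step 1.** *Every class meeting a segment belongs to $\mathcal R$. If two upward segments, or two downward segments, meet the same class, then they meet it in the same point.*

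Let $B$ be upward and $X'\in S(B)$. For $A\in\mathcal A$, neither $A<B$ nor $A<B^*$ is possible. Lemma 6 therefore shows that every point $X=A+me_{j(A)}$ with $0\le m<k$ and $X\equiv X'$ satisfies $X\ge X'$.

Taking $m=0$, we see that $A\equiv X'$ would imply $A\ge X'>B$, which is impossible. So the class of $X'$ belongs to $\mathcal R$.

If $A$ is also upward and $X\in S(A)$ is congruent to $X'$, then $X\ge X'$. Exchanging $A$ and $B$ gives $X'\ge X$, so $X=X'$. The downward case follows by reflection.

**Step 2.** *Call an unordered pair of distinct members of $\mathcal A$ a* collision *if they are both upward or both downward, and their segments intersect. The segments of a collision intersect in exactly one point, and there are at most $|\mathcal R|$ collisions.*

Consider an upward collision $\{A,B\}$. Write
$$A+ae_p=B+be_q,\qquad p=j(A),\quad q=j(B),\quad 1\le a,b\le k-1.$$
Since $A$ and $B$ are incomparable, $p\ne q$. In particular, the intersection point is unique.

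By Lemma 7, $Y=A\wedge B$ is a cut with $j(Y)\in\{p,q\}$. Name the two members so that $j(Y)=q$, and charge the collision to the class $r$ of $Y$. Then:

- $A=Y+be_q$ lies in the interior of the edge of $\Pi_r$ whose lower endpoint is $Y$;
- $B$ lies on the line $Y+\mathbb Ze_{j(A)}$.

By reflection, the members of a downward collision can be named $A,B$ so that, with $Y=A\vee B$ and $r$ the class of $Y$:

- $A$ lies in the interior of the edge of $\Pi_r$ whose upper endpoint is $Y$;
- $B$ lies on the line $Y+\mathbb Ze_{i(A)}$.

We charge this collision to $r$ as well.

A charged class $r$ belongs to $\mathcal R$. Indeed, a member of $\mathcal A\cap r$ would be a cut, hence a vertex of $\Pi_r$. It would then be a second member of $\mathcal A$ on this path, contrary to (5).

Finally, $r$ determines the collision charged to it. By (5), it determines $A$, and thus whether the collision is upward or downward. It then determines $Y$ as the appropriate endpoint of the edge containing $A$. This determines an axis-parallel line containing $B$, and such a line contains at most one member of an antichain. So each class is charged at most once, counting both kinds of collision together.

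**Step 3: counting.** For $r\in\mathcal R$, let $u_r$ and $d_r$ be the numbers of upward and downward members whose segments meet $r$. By Step 1,
$$\sum_{r\in\mathcal R}(u_r+d_r)=(k-1)n.$$
By Steps 1 and 2, the following sum counts each collision exactly once, and hence
$$\sum_{r\in\mathcal R}\left(\binom{u_r}2+\binom{d_r}2\right)\le|\mathcal R|.$$
Every nonnegative integer $x$ satisfies $x\le1+\binom x2$. Therefore
$$(k-1)n\le2|\mathcal R|+|\mathcal R|=3(k^w-n),$$
that is, $(k+2)n\le3k^w$. ∎

## 5. Proof of Theorem 2

We use projections within residue classes, as in [2, Claim 6], but average over all coordinates.

Let $\mathcal A\subset\mathbb Z^w$ be a $k$-crossing-free antichain. Say that $A\in\mathcal A$ is *blocked in direction $p$* if some $B\in\mathcal A$ satisfies
$$B_p\ge A_p+k\qquad\text{and}\qquad B_t\le A_t\quad\text{for all }t\ne p.$$
Each $A$ is blocked in at most one direction. Indeed, witnesses $B,B'$ for distinct directions $p,q$ would satisfy $B_p-B'_p\ge k$ and $B'_q-B_q\ge k$.

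Fix $p$ and a residue $c$ modulo $k$. Consider the members $A$ with $A_p\equiv c\pmod k$ that are not blocked in direction $p$. Suppose two distinct such members satisfy $B_t\le A_t$ for all $t\ne p$. Incomparability gives $B_p>A_p$, and hence $B_p\ge A_p+k$. So $A$ is blocked in direction $p$, a contradiction.

Deleting coordinate $p$ therefore maps these members injectively onto a $k$-crossing-free antichain in $\mathbb Z^{w-1}$. Summing over $c$, at most $kf(k,w-1)$ members are unblocked in direction $p$. Summing over $p$ gives
$$(w-1)|\mathcal A|\le wk\,f(k,w-1).$$
Thus $f(k,w)/(wk^{w-1})$ is nonincreasing in $w$. The second assertion follows from $f(k,3)=k^2$, which is [2, Theorem 2]. ∎

## 6. Proof of Theorem 3

We place the family in a union of boxes and partition that union into $k^{w-1}$ chains. The partition comes from an injective order-raising linear map, a standard method in Sperner theory; see Stanley [3]. Our map uses operators that commute up to a root of unity, as in Tikaradze's extension [4] of Huang's argument [1].

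**A union of boxes.** Let $\mathcal A$ be a nonempty finite antichain with acyclic excess digraph. List its members as $A^1,\dots,A^n$ so that $A^a_p-A^b_p\le k-1$ for all $a<b$ and all $p$. The vectors $M^b=A^1\vee\dots\vee A^b$ form a nondecreasing sequence, and
$$M^b-(k-1)\mathbf 1\le A^b\le M^b.$$

Call the coordinate sum of a vector its *rank*. Choose a path $\gamma:\mathbb Z\to\mathbb Z^w$ through all the $M^b$ such that $\gamma(t)$ has rank $t$ and each step $\gamma(t+1)-\gamma(t)$ is one of $e_1,\dots,e_w$. Put
$$W_t=\gamma(t)-\{0,\dots,k-1\}^w,\qquad \Lambda=\bigcup_{t\in\mathbb Z}W_t.$$
Then $\mathcal A\subseteq\Lambda$. Let $\Lambda_s$ be the set of points of $\Lambda$ of rank $s$.

For each $X\in\Lambda$, the set $\{t:X\in W_t\}$ is a finite interval. Hence the sets $D_t=W_t\setminus W_{t+1}$ partition $\Lambda$. If $\gamma(t+1)=\gamma(t)+e_p$, then
$$D_t=\{\gamma(t)-z:\ z\in\{0,\dots,k-1\}^w,\ z_p=k-1\}.$$
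Let $c_m$ be the number of vectors of rank $m$ in $\{0,\dots,k-1\}^{w-1}$. Then $D_t$ has $c_{t-s-k+1}$ points of rank $s$. Summing over $t$ gives

$$|\Lambda_s|=k^{w-1}\qquad\text{for every }s\in\mathbb Z.\tag{8}$$

**A raising operator.** Let $\omega$ be a primitive $k$th root of unity. Consider the space of finitely supported functions $\mathbb Z^w\to\mathbb C$, and write $[X]$ for the indicator function of the point $X$. Define linear operators by
$$x_p[X]=\omega^{X_1+\dots+X_{p-1}}[X+e_p],\qquad E=x_1+\dots+x_w.$$
Then $x_p^k[X]=[X+ke_p]$, and $x_qx_p=\omega x_px_q$ for $p<q$.

If operators $a,b$ satisfy $ba=\omega ab$, then $(a+b)^k=a^k+b^k$. This follows from the $q$-binomial theorem, since the Gaussian coefficients $\binom km_\omega$ vanish for $0<m<k$. Applying this repeatedly gives $E^k=x_1^k+\dots+x_w^k$, so

$$(E^kg)(Z)=\sum_{q=1}^wg(Z-ke_q).\tag{9}$$

We claim that if $g\ne0$ is supported on $\Lambda$, then $Eg$ is nonzero somewhere on $\Lambda$.

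Choose the least $t$ such that $g(X)\ne0$ for some $X\in D_t$, and fix such an $X$. Write $\gamma(t+1)=\gamma(t)+e_p$, and put
$$V=\gamma(t)-(k-1)\mathbf 1,\qquad Z=X+ke_p\le\gamma(t+1).$$
By the choice of $t$, every point in the support of $g$ is at least $V$. The same then holds for $Eg$. For $q\ne p$, the $q$th coordinate of $Z-ke_q$ is $X_q-k<V_q$, so $g(Z-ke_q)=0$. Hence (9) gives $(E^kg)(Z)=g(X)\ne0$.

Since $E^kg=E^{k-1}(Eg)$ and $E$ only raises coordinates, $(Eg)(Y)\ne0$ for some $Y\le Z$. This point satisfies $V\le Y\le\gamma(t+1)$, so $Y\in W_t\cup W_{t+1}\subseteq\Lambda$. The claim follows.

**The chain partition.** By the claim and (8), the submatrix of $E$ with columns indexed by $\Lambda_s$ and rows indexed by $\Lambda_{s+1}$ is square and nonsingular. A nonzero term in its determinant gives a bijection $\Lambda_s\to\Lambda_{s+1}$ that sends each point to a larger one. These bijections, taken over all $s\in\mathbb Z$, partition $\Lambda$ into $k^{w-1}$ chains. Each chain contains at most one member of $\mathcal A$. ∎
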